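\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\title{Elliptic conic bundles in $\PP^4$ via the planes of their conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

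\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Abo, Decker and Sasakura on
elliptic conic bundles in $\PP^4$. The proof needs no classification results
and no computation of a free resolution. The statement is the following.

\begin{theorem}[{\cite[Theorem 0.1]{ADS}}]\label{main}
For a basis $e_0,\dots,e_4$ of $V$ put $w=e_0\wedge e_2+e_1\wedge e_3$, and
consider on $\PP^4=\PP(V)$ the sequence
\begin{equation}\tag{$M$}
0\to\Omega^3(3)\xrightarrow{\ \alpha\ }\Omega^2(2)\oplus\Omega^1(1)
\xrightarrow{\ \beta\ }\cO\to0,\qquad
\alpha=\begin{pmatrix}e_4\\ w\end{pmatrix},\quad
\beta=\begin{pmatrix}w&-e_4\end{pmatrix}.
\end{equation}
It is a monad. Its cohomology bundle $\cG$ has rank $5$ and
$(c_1,c_2,c_3,c_4)=(-1,2,-2,-3)$.
\begin{enumerate}
\item[(i)] Every elliptic conic bundle $X\subset\PP^4$ with $d=8$ and $\pi=5$
admits, for a suitable basis of $V$, an exact sequence
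\begin{equation}\label{seq}
0\to4\cO(-1)\to\cG\to\cJ_X(3)\to0 .
\end{equation}
Thus all these surfaces come from one bundle, up to isomorphism and change of
coordinates.
\item[(ii)] The bundle $\cG(1)$ is globally generated. Four general sections
of it become dependent along a smooth surface, which is an elliptic conic
bundle with $d=8$ and $\pi=5$.
\end{enumerate}
\end{theorem}

These surfaces were overlooked in the classification in degree $8$ by Okonek
\cite{Ok} and Ionescu \cite{Io}. In \cite{ADS} the bundle $\cG$ is defined as
an extension, and the monad is obtained from Beilinson's theorem. We keep
these two steps. The difficulty lies in their input, the cohomology of
$\cJ_X$. In \cite{ADS} it is derived from adjunction theory, the
classification of scrolls in $\PP^4$, a general cohomology table containing
Severi's theorem on linear normality, and the classification of smooth
surfaces on quadrics and cubics \cite{Ro,Au,Ko}. Global generation is proved
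there by resolving a $6\times14$ matrix of linear forms.

Several later papers return to the existence part. Ranestad \cite{Ra}
constructs such surfaces by a Cremona transformation (see also the survey
\cite{An}), and Decker and Eisenbud \cite{DE} treat the example with
Macaulay~2. Anghel, Coand\u a and Manolache prove global generation by hand,
first with Koszul complexes \cite[Section 6]{ACM1} and then by a short argument
in the exterior algebra \cite[Lemma 1.9, Corollary 1.10]{ACM2}. Our
Lemma~\ref{star} and Proposition~\ref{gg} are a pointwise version of their
second argument, and we claim no novelty for them.

The main simplification is in part (i), where two direct arguments replace all
the results on surfaces quoted above. First, since the base curve has trivial
canonical bundle, $h^1\cO_X(m)$ is the Hilbert function of the polynomial ring
modulo the ideals of all the conics. Second, the Koszul complex of the three
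equations of one conic shows that a cubic through $X$ contains the plane of
that conic. In both cases one finishes by noting that distinct fibres are
disjoint. The threefold swept out by the planes has been studied before, in
\cite{Io} and \cite{BR}; for linear normality and for cubics, however,
\cite[Remarks 1.2, 1.3]{BR} also refers to Severi and to \cite{Au,Ko}.

The note is arranged as follows. Section 1 states the general theorems that we
use. Section 2 contains the linear algebra of $(M)$. In Section 3 we compute the
cohomology of $\cJ_X$, and in Section 4 we deduce Theorem~\ref{main}.

\begin{notations}
$V$ is a complex vector space of dimension $5$, $\PP^4=\PP(V)$ is its space of
lines, and $R=\bigoplus R_m$ with $R_m=S^mV^*$. For a smooth surface
$X\subset\PP^4$ the letters $H$, $K$, $d$, $\pi$, $q$, $p_g$ stand for the
hyperplane class, the canonical class, the degree, the sectional genus, the
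irregularity and the geometric genus. We call $X$ an \emph{elliptic conic
bundle} if there is a morphism $f\colon X\to C$ onto an elliptic curve whose
general fibre is a smooth conic. A \emph{monad} is a three-term complex of
vector bundles whose first map is injective on every fibre and whose second map
is surjective. A sheaf is \emph{acyclic} if all its cohomology groups,
including $H^0$, vanish.
\end{notations}

\section{The theorems of Beilinson and Bertini}

Apart from textbook material (Riemann--Roch, duality, base change and the
double point formula, for which see \cite{Ha}), we use two general theorems.

\begin{theorem}[\cite{Bei}]\label{bei}
Let $\cS$ be a coherent sheaf on $\PP^4$. There is a complex whose term in
degree $i$ is
\[
\bigoplus_{j=0}^4H^{i+j}(\cS(-j))\otimes\Omega^j(j),
\]
and whose only cohomology sheaf is $\cS$, in degree $0$.
\end{theorem}

\begin{remark}\label{forms}
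We fix the usual description of the bundles in this complex. The fibre of
$\Omega^i(i)$ at $\langle x\rangle$ is the dual of
$\Lambda^i(V/\langle x\rangle)$. For $0\le j\le i\le4$ one has
$\Hom(\Omega^i(i),\Omega^j(j))=\Lambda^{i-j}V$, where $\eta$ acts as the
transpose of $\eta\wedge{-}$. So $\eta$ followed by $\eta'$ is
$\eta\wedge\eta'$. Moreover $H^0(\Omega^i(i+1))=\Lambda^{i+1}V^*$, and the value
of the section $\varphi$ at $x$ is the functional $a\mapsto\varphi(x\wedge a)$.
Finally, by Bott's formula, for $0\le i,j\le4$ the group $H^k(\Omega^i(i-j))$ is
$\CC$ if $i=j=k$, and is zero otherwise.
\end{remark}

\begin{theorem}[\cite{Kl,Ba}]\label{bert}
Let $\cE$ be a globally generated bundle of rank $r$ on $\PP^4$ with
$c_2(\cE)\neq0$. The dependency scheme $X$ of $r-1$ general sections is smooth
of pure dimension $2$ and degree $c_2(\cE)$, and the sections give an exact
sequence $0\to(r-1)\cO\to\cE\to\cJ_X(c_1(\cE))\to0$.
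\end{theorem}

\section{The monad}

In this section we derive the properties of $(M)$ from one condition on a pair
$e\in V$, $w\in\Lambda^2V$:
\begin{equation}\tag{$*$}
\text{for all }x,y\in V,\qquad
x\wedge y\wedge e=0\ \text{ and }\ x\wedge y\wedge w=0
\quad\Longrightarrow\quad x\wedge y=0 .
\end{equation}

\begin{lemma}\label{star}
The map $\binom ew\colon\Omega^3(3)\to\Omega^2(2)\oplus\Omega^1(1)$ is injective
on every fibre if and only if $(*)$ holds, and $(*)$ holds if and only if
$e\wedge w\wedge w\ne0$.
\end{lemma}

\begin{proof}
Identify the fibre of $\Omega^3(3)$ at $\langle x\rangle$ with
$V/\langle x\rangle$ by letting $y$ act as
$c\mapsto x\wedge y\wedge c\in\Lambda^5V\cong\CC$. Then $y$ lies in the kernel
exactly when $x\wedge y\wedge e=0$ and $x\wedge y\wedge w=0$. This is the first
equivalence.

Let $e=0$. We have $w\in\Lambda^2U$ for some $4$-dimensional $U\subset V$. For
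fixed $0\ne x\in U$, the equation $x\wedge y\wedge w=0$ is at most one linear
condition on $y\in U$, so $(*)$ fails. Now let $e\neq0$. The products
$x\wedge y$ killed by $e$ are those of the form $e\wedge z$. So $(*)$ says that
the image of $w$ in $\Lambda^2(V/\langle e\rangle)$ is divisible by no non-zero
vector $z$. This means that it has rank $4$, that is,
$e\wedge w\wedge w\neq0$.
\end{proof}

\begin{proposition}\label{normal}
The sequence $(M)$ is a monad, and $\cG$ has the rank and Chern classes stated
in Theorem~\ref{main}. Every monad with the same three terms is isomorphic to
$(M)$ for some basis of $V$.
\end{proposition}

\begin{proof}
In $(M)$ we have $\beta\alpha=e_4\wedge w-w\wedge e_4=0$. The map $\alpha$ is
injective on fibres by Lemma~\ref{star}, and $\beta$ is surjective because
$x\wedge w\ne0$ for all $x\neq0$. The rank of $\cG$ is $6+4-4-1=5$. By the
Koszul complex, the Chern polynomials of $\Omega^1(1)$, $\Omega^2(2)$,
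$\Omega^3(3)$ are $1/(1+t)$, $(1+2t)/(1+t)^5$, $(1-t)^5/(1-2t)$. Hence
\[
c_t(\cG)=\frac{1-4t^2}{(1+t)(1-t^2)^5}\equiv1-t+2t^2-2t^3-3t^4\pmod{t^5}.
\]

Now let $\alpha=\binom ew$ and $\beta=(w'\ \ {-e'})$ be the maps of any monad
with these terms. Then $(e,w)$ satisfies $(*)$, and $e\wedge w'=w\wedge e'$.
Multiplying by $e$ gives $e\wedge e'\wedge w=0$, so $e'=\lambda e$ by $(*)$, and
$e\wedge(w'-\lambda w)=0$. If $\lambda=0$, then $\beta$ vanishes at
$\langle e\rangle$, which is excluded. After rescaling $\beta$ we therefore have
$e'=e$ and $w'=w+2\,e\wedge v$ for some $v\in V$. The automorphism
$\theta=\left(\begin{smallmatrix}1&0\\ v&1\end{smallmatrix}\right)$ of the
middle term gives
\[
\theta\alpha=\begin{pmatrix}e\\ w+e\wedge v\end{pmatrix},\qquad
\beta\theta^{-1}=\begin{pmatrix}w'+v\wedge e&-e\end{pmatrix}
=\begin{pmatrix}w+e\wedge v&-e\end{pmatrix}.
\]
So we may assume $w'=w$. Since $e\wedge w\wedge w\neq0$, there is a basis with
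$e_4=e$ and $w=e_0\wedge e_2+e_1\wedge e_3$.
\end{proof}

\begin{proposition}[cf.\ {\cite[Corollary 1.10]{ACM2}}]\label{gg}
The bundle $\cG(1)$ is globally generated.
\end{proposition}

\begin{proof}
Put $e=e_4$ and $\cN=\ker\beta$. As $\cG$ is a quotient of $\cN$, it is enough
to treat $\cN(1)$. The map $\beta$ sends a section
$(\varphi,\psi)\in\Lambda^3V^*\oplus\Lambda^2V^*$ of
$\Omega^2(3)\oplus\Omega^1(2)$ to the linear form
$y\mapsto\varphi(y\wedge w)-\psi(y\wedge e)$. Thus $H^0(\cN(1))$ is the
annihilator of the subspace $\{(y\wedge w,-y\wedge e):y\in V\}$.

Let $(a,b)\in\Lambda^2(V/\langle x\rangle)\oplus V/\langle x\rangle$ be a
functional on the fibre of $\Omega^2(3)\oplus\Omega^1(2)$ at $x$ which kills the
values of all sections of $\cN(1)$. Then
\[
(x\wedge a,\ x\wedge b)=(y\wedge w,\ -y\wedge e)\qquad\text{for some }y\in V.
\]
Multiplying by $x$ and using $(*)$, we get $y=\lambda x$. So
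$(a,b)=\lambda(w,-e)$ is a multiple of $\beta$, and it kills the whole fibre of
$\cN(1)$. Hence the sections span this fibre.
\end{proof}

\section{Cohomology via the conics}

In this section $f\colon X\to C$ is an elliptic conic bundle with $d=8$ and
$\pi=5$, so that $H\cdot K=0$. We determine the cohomology of $\cJ_X(m)$ for
$0\le m\le3$.

We begin with some standard facts. Each fibre $F$ is connected, with
$H\cdot F=2$, $F^2=0$ and $K\cdot F=-2$. It is not a double line $2\ell$, since
this would give $\ell^2+K\cdot\ell=-1$. So $F$ is a reduced conic in a plane
$\Pi_F$. Let $I_F\subset R$ be its ideal. Since $\omega_F=\cO_F(-1)$, the
bundle $\omega_X(1)$ is trivial on every fibre. Therefore
\begin{equation}\label{adj}
\omega_X(1)=f^*\cL,\qquad \deg\cL=\tfrac12H\cdot(K+H)=4,
\end{equation}
for a line bundle $\cL$ on $C$. For $m\geq0$ we have $H^1\cO_F(m)=0$ and
$H^0\cO_F(m)=(R/I_F)_m$. By base change, $\cE_m=f_*\cO_X(m)$ is the quotient
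bundle of $R_m\otimes\cO_C$ with fibres $(R/I_F)_m$, and $R^1f_*\cO_X(m)=0$.
Thus $H^i\cO_X(m)=H^i(C,\cE_m)$, which vanishes for $i=2$. The case $m=0$ shows
that $f^*$ preserves the cohomology of line bundles. In particular $q=1$ and
$p_g=0$, so $X$ lies in no hyperplane. Riemann--Roch gives
\begin{equation}\label{rr}
\chi(\cO_X(m))=4m^2,\qquad\deg\cE_1=\chi(\cE_1)=4 .
\end{equation}

\begin{proposition}\label{h1}
One has $h^1\cO_X(m)=1$ for $m=0,1$, and $h^1\cO_X(m)=0$ for $m\ge2$.
\end{proposition}

\begin{proof}
Since $\omega_C=\cO_C$, the space $H^1(\cE_m)$ is dual to $\Hom(\cE_m,\cO_C)$.
The latter consists of the linear functionals on $R_m$ that vanish on $(I_F)_m$
for every fibre $F$. Hence
\[
h^1\cO_X(m)=\dim A_m\quad(m\geq0),\qquad\text{where }A=R\Big/\sum_FI_F .
\]
By \eqref{rr}, $\dim A_1=h^0\cO_X(1)-4\geq1$. So the linear space
$\PP(A_1^*)=\bigcap_F\Pi_F$ is not empty. A line in it would meet every fibre,
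so it would lie on $X$ and map onto $C$, which is impossible. Thus
$\bigcap_F\Pi_F$ is a point $p$, and $A$ is a quotient of the homogeneous
coordinate ring $\CC[t]$ of $p$. Some fibre $F$ misses $p$. Then some quadric in
$I_F$ does not vanish at $p$, and so $A=\CC[t]/(t^2)$.
\end{proof}

\begin{proposition}\label{cubic}
No cubic hypersurface contains $X$.
\end{proposition}

\begin{proof}
Suppose that $0\neq g\in R_3$ vanishes on $X$. Fix a fibre $F=f^{-1}(c)$ and
write $I_F=(u,v,Q)$, with $u,v$ linear and $Q$ quadratic. Then
\[
g=au+bv+lQ,\qquad a,b\in R_2,\quad l\in R_1 .
\]
Since $C$ is elliptic, $H^0\cO_X(F)=H^0\cO_C(c)$ is spanned by the section $s$
defining $F$. On $X$ we can write $(u,v,Q)=s\,(u',v',Q')$. The sections
$u',v',Q'$ have no common zero, because $u,v,Q$ generate the ideal sheaf of $F$.
Their Koszul complex
\[
0\to\cO_X(2F-H)\to\cO_X(H+F)\oplus2\cO_X(F)\to2\cO_X(2H)\oplus\cO_X(H)
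\to\cO_X(3H-F)\to0
\]
is therefore exact. The last map is $(u',v',Q')$, and it kills $(a,b,l)$ since
$g|_X=0$. By duality and \eqref{adj},
\[
h^1\cO_X(2F-H)=h^1\cO_X(K+H-2F)=h^1(C,\cL(-2c))=0 .
\]
So $(a,b,l)$ lifts to a global section of $\cO_X(H+F)\oplus2\cO_X(F)$. In
particular $l|_X=\sigma u'+\tau v'$ with $\sigma,\tau\in H^0\cO_X(F)=\CC s$. As
$X$ lies in no hyperplane, $l$ is a linear combination of $u$ and $v$. Hence $g$
vanishes on the plane $\Pi_F$.

It follows that $g$ vanishes on $W=\bigcup_F\Pi_F$. This is the image of the
$\PP^2$-bundle $\operatorname{Proj}(\operatorname{Sym}\cE_1)$ over $C$, on which
the cube of the hyperplane class is $\deg\cE_1=4$. So $W$ is an irreducible
threefold whose degree divides $4$. It contains $X$ and lies in a cubic, so it
is a quadric. An irreducible quadric in $\PP^4$ that contains planes has rank $3$
or $4$, and its planes are parametrized by one or two copies of $\PP^1$. No
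morphism $C\to\PP^1$ is injective, so two distinct fibres lie in the same plane.
Then they meet, a contradiction.
\end{proof}

\begin{corollary}\label{table}
For $0\le m\le3$ one has $h^i\cJ_X(m)=0$ unless $i=1$ or $2$, and
\[
\begin{array}{c|cccc}
m&0&1&2&3\\ \hline
h^2\cJ_X(m)&1&1&0&0\\
h^1\cJ_X(m)&0&0&1&1
\end{array}
\]
\end{corollary}

\begin{proof}
We have $h^0\cJ_X(m)=0$ by Proposition~\ref{cubic}, and
$h^i\cJ_X(m)=h^{i-1}\cO_X(m)$ for $i\geq2$. By \eqref{rr} and
Proposition~\ref{h1}, $h^0\cO_X(m)=1,5,16,36$ for $m=0,1,2,3$. Subtracting
$\dim R_m=1,5,15,35$ gives the last row.
\end{proof}

\begin{remark}
The point $p$ is the vertex of the quartic cone $W$ found by Ionescu \cite{Io};
see \cite[Remark 2.4]{ADS}.
\end{remark}

\section{From the surface to the bundle and back}

We now prove the two parts of Theorem~\ref{main}. Its opening assertions are
contained in Proposition~\ref{normal}. For every smooth surface
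$X\subset\PP^4$ one has
\begin{equation}\label{ext}
\sHom(\cJ_X(3),\cO(-1))=\cO(-4),\qquad\sExt^1(\cJ_X(3),\cO(-1))=\omega_X(1),
\end{equation}
and the higher $\sExt$ sheaves vanish.

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
As in \cite{ADS}, we use Serre's construction. Since $\cO(-4)$ is acyclic,
\eqref{ext} and \eqref{adj} give
\[
\Ext^i(\cJ_X(3),\cO(-1))=H^{i-1}(\omega_X(1))=H^{i-1}(C,\cL).
\]
This space has dimension $4$ for $i=1$ and is zero otherwise. A basis of it
defines an extension
\[
0\to4\cO(-1)\to\cS\to\cJ_X(3)\to0 .
\]
Apply $\sHom(-,\cO(-1))$. The connecting map $4\cO\to f^*\cL$ is evaluation of
sections, and it is onto because $\deg\cL=4$. So $\sExt^i(\cS,\cO(-1))=0$ for
$i>0$, and $\cS$ is locally free. Next apply $\Hom(-,\cO(-1))$. Now the
connecting map is bijective, so $\Ext^i(\cS,\cO(-1))=0$ for all $i$. By duality,
$\cS(-4)$ is acyclic.

For $0\le j\le3$ the sheaf $\cO(-1-j)$ is acyclic, so
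$H^i(\cS(-j))=H^i(\cJ_X(3-j))$. By Corollary~\ref{table}, the complex of
Theorem~\ref{bei} for $\cS$ is
\[
0\to\Omega^3(3)\to\Omega^2(2)\oplus\Omega^1(1)\to\cO\to0 .
\]
Its first map is injective on fibres because $\cS$ is locally free. So it is a
monad, and Proposition~\ref{normal} shows that $\cS\cong\cG$ for a suitable
basis of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
By Proposition~\ref{gg}, $\cG(1)$ is globally generated. It has $c_1=-1+5=4$ and
$c_2=2-4+10=8$. By Theorem~\ref{bert}, the dependency scheme $X$ of four general
sections is smooth of pure dimension $2$ and degree $d=8$, and \eqref{seq} holds.

Twist $(M)$ by $-3$ and by $-2$. By Remark~\ref{forms}, the only term with
cohomology is $\Omega^3$ in the first case and $\Omega^2$ in the second. Hence
$\cG(-3)$ and $\cG(-2)$ have $h^2=1$ and no other cohomology. By \eqref{seq} the
same is true of $\cJ_X$ and $\cJ_X(1)$. So $X$ is connected, $q=1$, $p_g=0$ and
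$\chi(\cO_X(1))=4$. Riemann--Roch now gives $H\cdot K=0$, that is, $\pi=5$. As
in \cite[Proposition 2.1]{ADS}, the double point formula
\cite[Appendix A, Example 4.1.3]{Ha}
\[
d^2-10d-5H\cdot K-2K^2+12\chi(\cO_X)=0
\]
yields $K^2=-8$. Thus $(K+H)^2=0$ and $(K+H)\cdot H=8$.

Since $\cG$ is locally free, dualizing \eqref{seq} and using \eqref{ext} gives a
surjection $4\cO\to\omega_X(1)$. So $|K+H|$ has no base points, and by the
intersection numbers just found it maps $X$ onto a curve. Let $f\colon X\to C$
be the Stein factorization, and let $F$ be a general fibre. Then $F$ is smooth
and connected, with $F^2=0$ and $(K+H)\cdot F=0$. Therefore
\[
2g(F)-2=K\cdot F=-H\cdot F<0 .
\]
This forces $F\cong\PP^1$ and $H\cdot F=2$, so $F$ is a smooth conic. Finally
$X$ is birationally ruled over $C$, whence $g(C)=q=1$.
\end{proof}

\begin{thebibliography}{ACM2}

\bibitem[ADS]{ADS} H.~Abo, W.~Decker, N.~Sasakura, \emph{An elliptic conic
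bundle in $\PP^4$ arising from a stable rank-3 vector bundle}, Math. Z.
\textbf{229} (1998), 725--741; numbering as in arXiv:alg-geom/9708023.

\bibitem[An]{An} C.~Anghel, \emph{Geometry of the Sasakura bundle},
arXiv:1711.04732.

\bibitem[ACM1]{ACM1} C.~Anghel, I.~Coand\u a, N.~Manolache, \emph{Globally
generated vector bundles on $\PP^n$ with $c_1=4$}, arXiv:1305.3464.

\bibitem[ACM2]{ACM2} C.~Anghel, I.~Coand\u a, N.~Manolache, \emph{Globally
generated vector bundles with $c_1=5$ on $\PP^n$, $n\ge4$}, arXiv:2002.07167.

\bibitem[Au]{Au} A.~Aure, \emph{On surfaces in projective 4-space}, Thesis,
Oslo, 1987.

\bibitem[Ba]{Ba} C.~B\u anic\u a, \emph{Smooth reflexive sheaves}, Rev. Roumaine
Math. Pures Appl. \textbf{36} (1991), 571--593.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems
of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BR]{BR} R.~Braun, K.~Ranestad, \emph{Conic bundles in projective
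fourspace}, arXiv:alg-geom/9309006.

\bibitem[DE]{DE} W.~Decker, D.~Eisenbud, \emph{Sheaf algorithms using the
exterior algebra}, in: Computations in Algebraic Geometry with Macaulay~2,
Springer, 2002.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Io]{Io} P.~Ionescu, \emph{Embedded projective varieties of small
invariants III}, in: Lecture Notes in Math. \textbf{1417}, Springer, 1990,
138--154.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Ko]{Ko} L.~Koelblen, \emph{Surfaces de $\PP^4$ trac\'ees sur une
hypersurface cubique}, J. Reine Angew. Math. \textbf{433} (1992), 113--141.

\bibitem[Ok]{Ok} C.~Okonek, \emph{Fl\"achen vom Grad 8 im $\PP^4$}, Math. Z.
\textbf{191} (1986), 207--223.

\bibitem[Ra]{Ra} K.~Ranestad, \emph{A geometric construction of elliptic conic
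bundles in $\PP^4$}, Math. Z. \textbf{231} (1999), 771--781.

\bibitem[Ro]{Ro} L.~Roth, \emph{On the projective classification of surfaces},
Proc. London Math. Soc. \textbf{42} (1937), 142--170.

\end{thebibliography}
\end{document}
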